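\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=20mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Cp}{\operatorname{Cap}}

\begin{document}
\title[Off-diagonal heat kernel of critical long-range percolation]{Sharp off-diagonal heat kernel estimates for one-dimensional critical long-range percolation}
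\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the simple random walk on critical long-range percolation on $\ZZ$, for every $\beta>0$. Fan and Huang showed that its return probability decays like $n^{-1/(1+\delta)}$, where $\delta$ is the resistance exponent. We extend both their quenched and their annealed estimate to all pairs of points. Up to logarithmic factors and parity, the quenched heat kernel is $n^{-1/(1+\delta)}\exp\{-(1\pm\eps)n\Psi(d(x,y)/n)\}$ in the whole range $d(x,y)\le n$. Here $d$ is the graph distance and $\Psi$ is a deterministic convex function of sub-Gaussian type. The annealed heat kernel is comparable, at all times $n\ge2$ and all distances, to a Cauchy density of width $n^{1/(1+\delta)}$.
\end{abstract}
\maketitle

\section{Introduction}

Critical long-range percolation (LRP) on the line is a self-similar random graph with cycles at every scale. The return probability of the random walk on it is now well understood. This paper determines the probability that the walk travels from one given vertex to another.

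Fix $\beta>0$. The $\beta$-LRP is the random graph $G$ on $\ZZ$ that contains all edges $\langle i,i+1\rangle$ and, independently, each edge $\langle i,j\rangle$ with $|i-j|>1$ with probability
\[
1-\exp\Big\{-\beta\int_i^{i+1}\!\!\int_j^{j+1}|u-v|^{-2}\,{\rm d}u\,{\rm d}v\Big\}.
\]
We write $\PP,\EE$ for its law and expectation, and $d$ for its graph distance. Given $G$, let $(X_n)$ be the simple random walk, with law $\bP_x$ and expectation $\bE_x$ when started at $x$. Put
\[
p_n(x,y)=\frac{\bP_x[X_n=y]}{\deg(y)},\qquad \widetilde p_n=p_n+p_{n+1}.
\]
Across an interval of length $n$, the effective resistance is of order $n^\delta$ \cite{DFH25} and the graph distance is of order $n^\theta$ \cite{DS,B1}, where $\delta,\theta\in(0,1)$ depend on $\beta$. We set $\chi=\theta/(1+\delta)$.

Fan and Huang \cite[Theorem 1.1]{FH} proved that $\EE[p_{2n}(x,x)]\asymp n^{-1/(1+\delta)}$, and that almost surely $p_{2n}(x,x)$ has this order up to a power of $\log n$. Their theorem is the diagonal case of our main result.

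\begin{theorem}\label{main}
The following statements hold for every $\beta>0$.
\begin{itemize}
\item[\rm(1)] There is a deterministic continuous convex function $\Psi:[0,1]\to[0,\infty)$, with $\Psi(v)\asymp v^{1/(1-\chi)}$, that has the following property. For every $\eps\in(0,1)$ there is $\gamma=\gamma(\beta,\eps)<\infty$ such that $\PP$-a.s., for each $x$, all large $n$ and all $y$ with $v:=d(x,y)/n\le1$,
\[
(\log n)^{-\gamma}\,n^{-\frac1{1+\delta}}\,e^{-(1+\eps)n\Psi(v)}\le \widetilde p_n(x,y)\le(\log n)^{\gamma}\,n^{-\frac1{1+\delta}}\,e^{-(1-\eps)n\Psi(v)}.
\]
\item[\rm(2)] For all $q>0$, $n\ge2$ and $x,y\in\ZZ$,
\[
\EE\big[p_n(x,y)^q\big]\asymp n^{-\frac q{1+\delta}}\Big(1+\frac{|x-y|}{n^{1/(1+\delta)}}\Big)^{-2},
\]
with constants depending only on $\beta$ and $q$.
\end{itemize}
\end{theorem}

\begin{remark}
(1) Since $p_{2n}(x,x)\le\widetilde p_{2n}(x,x)\le2p_{2n}(x,x)$, taking $y=x$ and $q=1$ gives \cite[Theorem 1.1]{FH}. The range in part (1) is complete, because $p_n(x,y)=0$ when $d(x,y)>n$. Proposition \ref{quant} gives a version with exponential error probabilities.

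(2) With $d_w=(1+\delta)/\theta$ we have $n\Psi(v)\asymp(d(x,y)^{d_w}/n)^{1/(d_w-1)}$. So part (1) contains two-sided sub-Gaussian bounds with walk dimension $d_w$. It also shows that the constants in the two exponents match, through both moderate and large deviations.

(3) We do not optimise the logarithmic correction, and we do not decide whether $\Psi(v)v^{-1/(1-\chi)}$ converges as $v\to0$.
\end{remark}

The main step is to show that $-\log\bE_x[e^{-\la T_y}]$, where $T_y$ is the hitting time of $y$, is asymptotically a deterministic multiple $\alpha(\la)$ of $d(x,y)$, uniformly as $\la\to0$. Then $\Psi(v)=\sup_{\la>0}(v\alpha(\la)-\la)$. Section \ref{s2} collects deterministic inequalities. Section \ref{s3} compares the two quantities up to constants, and Section \ref{s4} shows that the constants agree. Theorem \ref{main} is proved in Section \ref{s5}.

\subsection{Related work}
Can, Croydon and Kumagai \cite{CCK} found the spectral dimension of LRP outside the one-dimensional critical case. That case was settled in \cite{FH}, using the criteria of \cite{KM} and the resistance estimates of \cite{DFH25}. Fan, Huang and Kumagai \cite{FHK} then showed that the diagonal of the quenched heat kernel (in continuous time) has unbounded fluctuations around $n^{-1/(1+\delta)}$. These two papers are the closest to ours, and their heat kernel results concern the diagonal. Off-diagonal bounds with unmatched constants in the exponent are known for several random trees \cite{BK,BM,BCK}; see also \cite{AKKM} for Liouville Brownian motion.

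Several ideas below come from earlier work. The passage from Lyapunov exponents to quenched large deviations is due to Sznitman \cite{Sz} and Zerner \cite{Ze}. There the exponent comes from the subadditive ergodic theorem, which gives only the value $0$ here since $d(0,n)=o(n)$. We show instead that a non-sharp comparison constant can always be improved. This is the strategy of Gwynne and Miller \cite{GM}, applied to the LRP graph distance by Ding, Fan and Huang \cite{DFH23}. We carry it out directly on the discrete graph, by a modification argument in the spirit of van den Berg and Kesten \cite{vdBK}. Counting connected sets of renormalised blocks follows B\"aumler \cite{B1}, and the chaining of exit times goes back to Barlow and Bass \cite{BB}.

\medskip
\noindent{\bf Notational conventions.}
Intervals are intervals of integers, and $\NN=\{1,2,\dots\}$. The \emph{span} of $\langle x,y\rangle$ is $|x-y|$, and the \emph{length} of a path is its number of edges. An edge \emph{touches} a set if it has an endpoint in it. We write $B(S,r)=\{y:d(S,y)\le r\}$ and $\mu(S)=\sum_{x\in S}\deg(x)$. Positive constants $c,C$ may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$.

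\section{General setting and preparations}\label{s2}

In this section $G$ is any infinite, connected, locally finite graph, with transition operator $P$. Let $T_S$ be the hitting time of $S$ and $\tau_r=\min\{n:d(X_0,X_n)\ge r\}$. For $\la>0$ define
\[
\cD(f)=\sum_{\text{edges }\langle x,y\rangle}(f(x)-f(y))^2,\qquad \cD_\la(f)=\cD(f)+(e^\la-1)\sum_xf(x)^2\deg(x).
\]
The effective resistance is given by $R(U,V)^{-1}=\inf\{\cD(f):f|_U=1,\ f|_V=0\}$. The diameters $\diam_R(S)$ and $\diam_d(S)$ are always computed in the subgraph induced by $S$. Let $\Cp_\la(S)$ be the infimum of $\cD_\la(\phi)$ over finitely supported $\phi$ with $0\le\phi\le1$ and $\phi|_S=1$. It is subadditive, because $\cD_\la(\phi\vee\phi')\le\cD_\la(\phi)+\cD_\la(\phi')$.

The reproducing kernel of $\cD_\la$ is $g_\la(x,y)=\sum_{k\ge0}e^{-\la(k+1)}p_k(x,y)$, so $\Cp_\la(\{y\})=1/g_\la(y,y)$. We study the costs
\[
\rho_\la(x,y)=-\log\bE_x[e^{-\la T_y}]=\log\frac{g_\la(y,y)}{g_\la(x,y)},\qquad \rho_\infty(x,y)=-\log\bP_x[T_y=d(x,y)].
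\]
The cost $\rho_\la$ satisfies the triangle inequality, and $\rho_\infty$ satisfies it along geodesics. The difference $\rho_\la-\la d$ is nonnegative, nondecreasing in $\la$, and at most $\rho_\infty$.

For a finite connected set $S\ni x$, and for $n\in\NN$ and $A\ge1$, we have
\begin{align}
g_\la(x,x)&\le2\diam_R(S)+2/(\la\,\#S),\label{gup}\\
1-e^{-\rho_\la(y,x)}&\le\big(R(x,y)/g_\la(x,x)\big)^{1/2},\label{near}\\
An\,p_{2n}(x,x)&\ge g_{1/(An)}(x,x)-e^2g_{1/n}(x,x),\label{diag}\\
\widetilde p_n(x,y)&\ge\bP_y[T_x\le n]\,p_{2n}(x,x).\label{hit}
\end{align}
The first two follow from $(f(x)-f(y))^2\le R(x,y)\cD(f)$: average over $y\in S$ for \eqref{gup}, and take $f=g_\la(\cdot,x)$ for \eqref{near}. The last two follow from the spectral bound $p_k(x,x)\le p_{2j}(x,x)$ for $k\ge2j$: split the series at $2n$ for \eqref{diag}, and use symmetry and the Markov property at $T_x$ for \eqref{hit}.

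Our first lemma is a discrete form of Picone's inequality.

\begin{lemma}\label{picone}
Let $\phi$ be finitely supported with $\phi|_S=1$. Let $f\ge0$, and suppose that $f>0$ and $F:=(e^\la-P)f\ge0$ on the support of $\phi$. Then
\[
\sum_{x\in S}\frac{F(x)}{f(x)}+\sum_{\text{edges }\langle x,y\rangle\subset S}\frac{(f(x)-f(y))^2}{f(x)f(y)}\le\cD_\la(\phi).
\]
In particular, the energy of $\log f$ on the edges inside $S$ is at most $\cD_\la(\phi)$.
\end{lemma}

\begin{proof}
Summation by parts gives $\sum_xF(x)\phi(x)^2f(x)^{-1}\deg(x)=\cD_\la(f,\phi^2/f)$, where $0/0=0$. An edge with $f(x)f(y)>0$ contributes
\[
(\phi(x)-\phi(y))^2-f(x)f(y)\Big(\frac{\phi(x)}{f(x)}-\frac{\phi(y)}{f(y)}\Big)^2
\]
to $\cD(f,\phi^2/f)$, and any other edge contributes $(\phi(x)-\phi(y))^2$. This proves the inequality. The last claim uses $(t-1)^2/t\ge(\log t)^2$.
\end{proof}

The next lemma passes from $\rho_\la$ to the heat kernel with almost no loss in the exponent.

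\begin{lemma}\label{kernel}
For $\eps\in(0,1)$ and $\Lambda\ge1$ there is $C=C(\eps,\Lambda)$ such that, whenever $1/n\le\la\le\Lambda$,
\[
p_n(x,y)\le C\la\Gamma\exp\{-(1-\eps)(\rho_\la(x,y)-\la n)^+\},\qquad\text{where }\Gamma=g_\la(x,x)\vee g_\la(y,y).
\]
\end{lemma}

\begin{proof}
Let $n'=2\lfloor n/4\rfloor$. Monotonicity of the even return probabilities gives $p_{n'}(z,z)\le C\la\Gamma$ for $z\in\{x,y\}$. Hence, by the spectral theorem, for integers $r\ge0$ and $j\ge1$,
\begin{equation}\label{diff}
\Big|\sum_{i=0}^r(-1)^i\binom rip_{n+2ij}(x,y)\Big|\le C\la\Gamma\sup_{|s|\le1}|s|^{n/2}(1-s^{2j})^r\le C_r\la\Gamma(j/n)^r.
\end{equation}
The case $r=0$ proves the lemma if $t:=\rho_\la(x,y)-\la n\le0$. Otherwise let $r=\lceil1/\eps\rceil$, $\vartheta=e^{-t/(r+1)}$ and $H=\lfloor\vartheta/\la\rfloor$. Then
\[
\sum_{k\le n+2rH}p_k(x,y)\le Ce^{\la n}g_\la(x,y)\le C\Gamma e^{-t}.
\]
If $H\ge1$, averaging \eqref{diff} over $1\le j\le H$ gives $p_n(x,y)\le C\la\Gamma(\vartheta^{-1}e^{-t}+\vartheta^r)=2C\la\Gamma\vartheta^r$. If $H=0$, then $\la/\vartheta>1$ and the last display gives the same bound directly.
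\end{proof}

We also need to know the effect of adding one edge.

\begin{lemma}\label{glue}
Let $G''$ be $G'$ with an extra edge $\langle u,v\rangle$. Let $b\ge1$ and $M\ge2$, and suppose that $b/M\le g_\la(z,z)\le bM$ for $z\in\{x,y,u,v\}$ in both graphs. Then, with a universal constant $C$,
\[
-\max\{\rho'_\la(u,v),\rho'_\la(v,u)\}-C\log M\le\rho''_\la(x,y)-\rho'_\la(x,y)\le C\log M.
\]
\end{lemma}

\begin{proof}
Let $S=\{u,v\}$ and $h_x(s)=\bE_x[e^{-\la T_S};X_{T_S}=s]$, and let $g^0$ be the kernel of the walk killed on $S$. These objects are the same in both graphs, and in each graph
\[
g_\la(x,y)=g^0(x,y)+\sum_{s,t\in S}h_x(s)g_\la(s,t)h_y(t).
\]
Since $\Cp''_\la(S)\le2M$, Lemma \ref{picone} with $f=g''_\la(\cdot,v)$ gives $g''_\la(u,v)\ge g''_\la(v,v)/(3M)$. Thus $g''_\la\ge g'_\la/(3M^3)$ on $S^2$, and therefore also at $(x,y)$. This proves the upper bound. Conversely,
\[
g''_\la(x,y)\le g'_\la(x,y)+bM\sum_{s,t\in S}e^{-\rho'_\la(x,s)-\rho'_\la(y,t)}.
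\]
The lower bound now follows from $\rho'_\la(y,t)\ge\rho'_\la(t,y)-2\log M$ and the triangle inequality.
\end{proof}

For a vertex set $\cB$, let $d_\cB(x,y)$ be the least number of edges not touching $\cB$ on a path from $x$ to $y$.

\begin{lemma}\label{chain}
Let $r\in\NN$ and $b\ge0$. If $\bE_z[e^{-\la(\tau_r-r)}]\le e^{-br}$ for all $z\notin\cB$, then
\[
\rho_\la(x,y)\ge\la d(x,y)+b\,(d_\cB(x,y)-r).
\]
\end{lemma}

\begin{proof}
Wait until the walk is outside $\cB$, let it run until it is at distance $r$ from that point, and repeat. Let $t_1,t_2,\dots\ge r$ be the durations of these runs, and let $k$ be the number completed by time $T_y$. Replace each run, including a possible unfinished one, by a geodesic. This shows that $d(x,y)\le T_y-\sum_{j\le k}(t_j-r)$ and $d_\cB(x,y)\le(k+1)r$. Apply the strong Markov property to the first $\lceil d_\cB(x,y)/r-1\rceil^+$ runs.
\end{proof}

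\section{Coarse graining}\label{s3}

From now on $G$ is the $\beta$-LRP. Constants may depend on $\beta$, and on $\Lambda\ge1$ whenever we assume $\la\le\Lambda$. They never depend on the scale $\ell$ or on $\la$ itself.

\subsection{Known estimates}
We use the following results about the model.

\begin{lemma}\label{known}
\begin{itemize}
\item[\rm(1)] {\rm(\cite[Proposition 3.1 and Lemma 3.2]{FH})} For each $k\in\NN$, $\EE[\diam_R([0,n))^k]\le C_kn^{\delta k}$.
\item[\rm(2)] {\rm(\cite[Theorem 6.1]{B1})} For each $t>0$, $\sup_n\EE[\exp\{t\,n^{-\theta}\diam_d([0,n))\}]<\infty$.
\item[\rm(3)] {\rm(\cite[Theorem 1.1]{DFH25}, \cite[Section 4]{B1})} For each $\eps>0$ there is $c>0$ such that, for all $n$, the event $\{R(U,V)\ge cn^\delta,\ d(U,V)\ge cn^\theta\}$ has probability at least $1-\eps$ in the following two situations: for $U=\{0\}$, $V=[-n,n]^c$; and for $U=[-n,n]$, $V=[-2n,2n]^c$, conditionally on no edge joining $U$ to $V$.
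\item[\rm(4)] {\rm(\cite[Theorem 1.1]{B2})} $\PP[\#B(0,n)\ge CKn^{1/\theta}]\le1.5^{-K}$ for all large $n,K\in\NN$.
\end{itemize}
\end{lemma}

We need the analogue of (2) for resistances. Stronger tail bounds appear in \cite{FHK}, but there is a short direct proof.

\begin{lemma}\label{expR}
For each $t>0$, $\sup_n\EE[\exp\{t\,n^{-\delta}\diam_R([0,n))\}]<\infty$.
\end{lemma}

\begin{proof}
Let $H(I)$ be the maximum of $\diam_R(J)+1$ over intervals $J\subset I$. It is monotone, subadditive over adjacent intervals, and equal to $1$ on points. Every $J$ is a disjoint union of dyadic intervals, with at most two of each size. So Lemma \ref{known}(1), with $k>1/\delta$, gives
\[
\EE[H([0,n))]\le C\sum_{2^j\le n}(n2^{-j})^{1/k}2^{j\delta}\le C'n^\delta.
\]
Let $u=2C'n^\delta$, and cut $[0,\infty)$ from left to right into minimal intervals with $H>u$. Each has $H\le u+1$, and their sizes are i.i.d. Hence $\PP[H([0,n))>j(u+1)]\le\PP[H([0,n))>u]^j\le2^{-j}$. Thus $n^{-\delta}H([0,n))$ has a uniformly bounded exponential moment of some order $t_0>0$. For general $t$, split $[0,n)$ into $k$ nearly equal intervals, where $t(2/k)^\delta\le t_0$, and use subadditivity and independence. The case $n<k$ is trivial.
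\end{proof}

\subsection{Estimates up to constants}
For a scale $\ell\in\NN$, the \emph{blocks} are $I_i=[i\ell,(i+1)\ell)$; we identify a block with its index. Contracting the blocks and merging parallel edges gives a graph $G_\ell$. By scale invariance of $|u-v|^{-2}{\rm d}u\,{\rm d}v$, it has the same law as $G$.

An \emph{animal} is a finite connected set $A\ni0$ in $G_\ell$. We put $S_A=\bigcup_{i\in A}I_i$ and $|A|_m=\#A\vee m$, and write $\bar d=\ell^{-\theta}d$. Define $w(A)=\sum_{i\in A}w_i$, where
\[
w_i=1+\deg_{G_\ell}(i)+\frac{\mu(I_i)}\ell+\frac{\diam_R(I_i)+1}{\ell^\delta}+\frac{\diam_d(I_i)+1}{\ell^\theta}.
\]
For an animal $A$ we have $\diam_R(S_A)\le w(A)\ell^\delta$ and $\diam_d(S_A)\le w(A)\ell^\theta$. The scale that corresponds to $\la\le\Lambda$ is $\ell_\la=\lceil\la^{-1/(1+\delta)}\rceil$. It satisfies $e^\la-1\asymp\la\asymp\ell_\la^{-1-\delta}$.

This subsection proves the following proposition.

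\begin{proposition}\label{crude}
For all $\ell,m\in\NN$ there is an event $\Omega_m$, of probability at least $1-Ce^{-m}$, on which the following holds.
\begin{itemize}
\item[\rm(1)] Every animal has $w(A)\le C|A|_m$. Every path of length $n$ starting in $I_0$ meets at most $C(m+n\ell^{-\theta})$ blocks.
\end{itemize}
If $\ell=\ell_\la$ with $\la\le\Lambda$, then on $\Omega_m$ we also have:
\begin{itemize}
\item[\rm(2)] $\Cp_\la(S_A)\le C|A|_m\ell^{-\delta}$ and $g_\la(z,z)\le C|A|_m\ell^\delta$ for all animals $A$ and $z\in S_A$;
\item[\rm(3)] $\bE_x[e^{-\la\sigma_k}]\le Ce^{-ck}$ for $x\in I_0$ and $k\ge m$, where $\sigma_k$ is the first time by which the walk has met $k$ blocks;
\item[\rm(4)] $\rho_\la(x,y)\le C(m+\bar d(x,y))$ and $\bE_x[e^{-\la\tau_r}]\le\exp\{Cm-cr\ell^{-\theta}\}$ for $x\in I_0$, $y\in\ZZ$ and $r\ge1$.
\end{itemize}
\end{proposition}

We prepare the proof with two lemmas. Let $N_i$ be the union of the blocks within $G_\ell$-distance $3$ of $i$. An event is \emph{determined by} $N_i$, or by a ball $B(z,r)$, if its occurrence can be read off from the edges touching that set. We will use Finner's inequality \cite{Fi} in the following form: if $f_i\ge0$ are functions of independent variables, and each variable is used by at most two of them, then $\EE[\prod f_i]\le\prod\EE[f_i^2]^{1/2}$.

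\begin{lemma}\label{animal}
For each $\eps>0$ there are $K,p>0$ such that the following holds for all $\ell,m\in\NN$.
\begin{itemize}
\item[\rm(1)] With probability at least $1-2e^{-m}$, all animals satisfy $\sum_{i\in A}(w_i-K)^+\le\eps|A|_m$.
\item[\rm(2)] Let $E_i$ be events determined by $N_i$, with $\PP[E_i]\le p$. With probability at least $1-Ce^{-m}$, all animals satisfy $\sum_{i\in A}w_i\mathbf 1_{E_i}\le\eps|A|_m$.
\end{itemize}
\end{lemma}

\begin{proof}
Animals can be enlarged, so it suffices to treat those of size $n\ge m$. For a tree $T$ on $A$ and any event $F_A$, we have $\PP[T\subset G_\ell,F_A]\le\PP[T\subset G_\ell]^{2/3}\PP[F_A]^{1/3}$. There are at most $4^n$ rooted plane trees with $n$ vertices, and $\sum_j\PP[0\sim j]^{2/3}<\infty$. Hence
\begin{equation}\label{count}
\PP[F_A\text{ occurs for some animal of size }n]\le C^n\sup_{\#A=n}\PP[F_A]^{1/3}.
\end{equation}

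(1) All exponential moments of $w_0$ are bounded uniformly in $\ell$. This follows from Lemmas \ref{known}(2) and \ref{expR}, and from the fact that edge counts are sums of independent Bernoulli variables. Since $w_i$ depends only on the edges touching $I_i$, Finner's inequality gives, for deterministic $A$ of size $n$,
\[
\PP\Big[\sum_{i\in A}(w_i-K)^+>\eps n\Big]\le e^{-t\eps n}\big(1+e^{-2tK}\EE[e^{2tw_0}]\big)^{n/2}.
\]
Choose $t$, and then $K$, so that the bound in \eqref{count} is at most $e^{-n}$.

(2) The closed $G_\ell$-neighbourhood of any set $A'$ has at most $w(A')$ elements. So, outside an event of probability $Ce^{-m}$, part (1) shows that the $7$-neighbourhood $A^*$ of $A$ has at most $C_*n$ elements. It also shows that $w(A')\le K(\eps')\#A'+\eps'C_*n$ for $A'\subset A^*$, for eight prescribed values of $\eps'$. Applying this eight times, we find $\eps_1=\eps_1(\eps)>0$ such that the $7$-neighbourhood of every $A'\subset A$ with $\#A'\le\eps_1n$ has weight at most $\eps n$.

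Take $A'$ to be a maximal subset of $\{i\in A:E_i\text{ occurs}\}$ with mutual distances at least $8$. If the conclusion fails, then $\#A'>\eps_1n$. So we let $F_A$ be the event that some $A'\subset A$ with $\#A'>\eps_1n$ has the following properties: all $E_i$, $i\in A'$, occur; the sets $N_i$, $i\in A'$, are disjoint with no edges between them; and they contain at most $C_*n$ blocks in total.

For fixed $A'$ this event is a countable union of intersections $\bigcap_{i\in A'}V_i$, where $V_i\subset E_i$ prescribes $N_i$ and the state of every pair touching it. A pair that is prescribed twice is a non-edge between non-consecutive blocks. A given block has no edge to non-consecutive blocks with probability $4^{-\beta}$. Therefore $\PP[\bigcap V_i]\le4^{\beta C_*n}\prod\PP[V_i]$. Summing gives $\PP[F_A]\le2^n4^{\beta C_*n}p^{\eps_1n}$, and \eqref{count} finishes the proof for small $p$.
\end{proof}

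Call block $i$ \emph{$K$-good} if
\[
\mu(N_i)\le K\ell,\qquad\diam_R(I_i)\le K\ell^\delta,\qquad d(I_i,N_i^c)\ge\ell^\theta/K,\qquad R(I_i,N_i^c)\ge\ell^\delta/K.
\]
This event is determined by $N_i$, and it implies that $N_i$ has at most $K$ blocks.

\begin{lemma}\label{good}
The probability that a block is $K$-good tends to $1$ as $K\to\infty$, uniformly in $\ell$.
\end{lemma}

\begin{proof}
Take $i=0$. Since $G_\ell$ has the law of $G$, it is likely that $N_0\subset[-k\ell,k\ell]$ for large $k$. The first two conditions then follow from Markov's inequality.

Let $\mathcal F$ be the set of edges between $U=[-\ell,\ell]$ and $[-2\ell,2\ell]^c$, so that $\EE[\#\mathcal F]\le C$. The subgraph $G'=G-\mathcal F$ is independent of $\mathcal F$, and has the law of $G$ conditioned on $\mathcal F=\emptyset$. Consider the pairs of sets $(U,[-2\ell,2\ell]^c)$ and $(\{z\},[z-\ell,z+\ell]^c)$, where $z$ runs over the outer endpoints of $\mathcal F$. By Lemma \ref{known}(3) and monotonicity, with probability close to $1$ all these pairs have resistance at least $c\ell^\delta$ and distance at least $c\ell^\theta$ in $G'$.

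All the intervals involved lie in $N_0$. A path from $I_0$ to $N_0^c$, after its last edge in $\mathcal F$ (if any), joins one of the pairs in $G'$. This gives the third condition. The maximum of the equilibrium potentials of the pairs equals $1$ on $U$ and at all endpoints of $\mathcal F$, and vanishes off $N_0$. Its energy in $G$ is at most $(1+\#\mathcal F)/(c\ell^\delta)$, which gives the fourth condition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{crude}]
By the two lemmas, we can fix $K$ and $C$ so that the following event $\Omega_m$ has the required probability: every animal has $w(A)\le C|A|_m$ and contains at most $|A|_m/2$ blocks that are not $K$-good. We call such blocks bad.

(1) Cut the path into at most $1+Kn\ell^{-\theta}$ pieces of at most $\lceil\ell^\theta/K\rceil$ vertices. A piece that meets a good block $i$ stays in $N_i$, so it meets at most $K$ blocks. The animal $A$ of visited blocks thus satisfies $\#A\le K(1+Kn\ell^{-\theta})+|A|_m/2$.

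(2) The bound on $g_\la$ follows from \eqref{gup} applied to the block of $z$. For a good block $i$, the equilibrium potential $\phi_i$ of $(I_i,N_i^c)$ satisfies $\cD_\la(\phi_i)\le C\ell^{-\delta}$. Let $A'$ consist of $A$ and all bad blocks joined to $A$ through bad blocks. Every animal $A_1$ with $A\subset A_1\subset A'$ has $\#A_1-\#A\le|A_1|_m/2$. Hence $\#A'\le2|A|_m$. The outer boundary $\partial A'$ consists of at most $w(A')$ blocks, all good. The function $\phi=\mathbf 1_{S_{A'}}\vee\max_{i\in\partial A'}\phi_i$ equals $1$ at both ends of each edge touching $S_{A'}$. Therefore
\[
\cD_\la(\phi)\le(e^\la-1)\mu(S_{A'})+\sum_{i\in\partial A'}\cD_\la(\phi_i)\le C|A|_m\ell^{-\delta}.
\]

(3) For a good block $i$, let $f(z)=1-\bE_z[\exp\{-\la T_{N_i^c}\}]$. Then $(e^\la-P)f=e^\la-1$ on $N_i$. Apply Lemma \ref{picone} with $\phi_i$. The first sum gives $\max_{I_i}f\ge c$. The second sum, together with $\diam_R(I_i)\le K\ell^\delta$, shows that $\log f$ has bounded oscillation on $I_i$. So $f\ge c'>0$ on $I_i$.

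Now wait until the walk is in a good block $i$, let it run until it leaves $N_i$, and repeat. By time $\sigma_k$ it has met at least $k/2$ good blocks, and each run accounts for at most $K$ of them. So at least $k/(2K)-1$ runs are complete. Each contributes a factor $1-c'$ by the strong Markov property.

(4) Let $A$ be the animal met by a geodesic from $x$ to $y$. Lemma \ref{picone} with $f=g_\la(\cdot,y)$ gives $\rho_\la(x,y)^2\le\diam_R(S_A)\Cp_\la(S_A)\le C|A|_m^2$, and we apply (1). The animal $A$ visited up to time $\tau_r$ satisfies $r\ell^{-\theta}\le w(A)\le C|A|_m$, so the second bound follows from (3).
\end{proof}

\subsection{Two properties of geodesics}
The first property is that geodesics use long edges often.

\begin{lemma}\label{long}
Given $\eps\in(0,1)$ and $t>0$, there are $k,\xi,\zeta>0$ such that, for large $n$, the following hold with probability at least $1-\eps$.
\begin{itemize}
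\item[\rm(1)] The set $B([0,n),tn^\theta)$ and the balls $B(x,d(x,y))$, $x,y\in[0,n)$, lie in $[-kn,kn]$.
\item[\rm(2)] If $z\in[0,n)$ and $|z-z'|\le\xi n$, then $d(z,z')<\eps n^\theta$.
\item[\rm(3)] Every geodesic of length $\lceil\eps n^\theta\rceil$ starting in $[0,n)$ has an edge of span at least $\zeta n$.
\end{itemize}
\end{lemma}

\begin{proof}
For (1), increase $t$ so that $\diam_d([0,n))\le tn^\theta$ is likely. By Proposition \ref{crude}(1) at scale $n$, the set $B([0,n),tn^\theta)$ is likely to lie in a ball of bounded radius in $G_n$, and $G_n$ has the law of the locally finite graph $G$. For (2), use Lemma \ref{known}(2) and a union bound over $O(1/\xi)$ overlapping intervals of size $\lceil3\xi n\rceil$.

For (3), apply Proposition \ref{crude}(1) at scale $\lceil\zeta n\rceil$, with $m=\lceil\zeta^{-\theta}\rceil$, around each block meeting $[0,n)$. For small $\zeta$ it is then likely that each geodesic in question meets at most $C\zeta^{-\theta}$ blocks. By (2), its ends are more than $\xi n$ apart. Without an edge of span at least $\zeta n$, it would meet at least $\xi/(2\zeta)$ blocks. Since $\theta<1$, this is impossible for small $\zeta$.
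\end{proof}

The second property is that a sparse local set provides no significant shortcuts.

\begin{lemma}\label{sparse}
For each $\eps>0$ there are $K\ge1$ and $p>0$ with the following property. Let $\ell^\theta>Kr$, and let $\cB=\cB(G)\subset\ZZ$ be translation covariant. Suppose that $\{z\in\cB\}$ is determined by $B(z,r)$, and that $\PP[\cB\cap[0,\ell)\ne\emptyset]\le p$. Then for all $m\in\NN$, with probability at least $1-Ce^{-m}$,
\[
d(x,y)-d_\cB(x,y)\le\eps m\ell^\theta\qquad\text{for all }x,y\in B([0,\ell),m\ell^\theta).
\]
In particular, each geodesic between such points has at most $\eps m\ell^\theta+1$ vertices in $\cB$.
\end{lemma}

\begin{proof}
Mark block $i$ if it is not $K$-good or if it meets $\cB$. Since $B(I_i,r)\subset N_i$ for good blocks, being marked is determined by $N_i$. Given $\eps'>0$, choose $K$ and $p$ so that Lemma \ref{animal}(2) bounds the weight of the marked blocks of every animal by $\eps'|A|_m$. We work on this event and on $\Omega_m$.

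Take a path realising $d_\cB(x,y)$ and add all edges inside marked blocks. Let $\pi$ be a shortest path from $x$ to $y$ in the resulting subgraph, and let $n\ge d(x,y)$ be its length. It has at most $w_i\ell^\theta$ vertices in each marked block $i$. A geodesic from $I_0$ to $x$, followed by $\pi$, meets at most $C(m+n\ell^{-\theta})$ blocks. Hence
\[
n\le d_\cB(x,y)+C\eps'(m\ell^\theta+n).
\]
Since $d(x,y)\le(2m+w_0)\ell^\theta\le Cm\ell^\theta$, the result follows for small $\eps'$.
\end{proof}

\section{The Lyapunov exponent}\label{s4}

The goal of this section is the following result.

\begin{proposition}\label{lyap}
There is a deterministic function $\alpha$ on $(0,\infty)$ such that $\alpha(\la)\asymp\la^\chi$ on $(0,1]$, and $\alpha(\la)-\la$ is nonnegative and nondecreasing with a finite limit $\alpha_\infty$ as $\la\to\infty$. For all $\kappa>0$ and $\Lambda\ge1$ there is $Q$ such that, for all $s\in\NN$ and $\la\le\Lambda$, each of the following has probability at least $1-Qe^{-s/Q}$:
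\begin{align}
|\rho_\la(x,y)-\alpha(\la)d(x,y)|&\le\kappa s\qquad\text{for all }x,y\in B(0,s\la^{-\chi}),\label{ly1}\\
\rho_\infty(x,y)-\alpha_\infty d(x,y)&\le\kappa s\qquad\text{for all }x,y\in B(0,s).\label{ly2}
\end{align}
\end{proposition}

We treat two cases in parallel. In \emph{Case A}, $\la\le\Lambda$, $\ell=\ell_\la$ and $\rho=\rho_\la$. In \emph{Case B}, $\ell=1$ and $\rho=\rho_\infty$. Case A logically comes first, so $\alpha$ and $\alpha_\infty$ are available in Case B. In both cases there is $a_0\ge1$ such that, on $\Omega_m$,
\begin{equation}\label{a0}
\rho(x,y)\le a_0(m+\bar d(x,y))\qquad(x\in I_0,\ y\in\ZZ).
\end{equation}
In Case B this holds because following a geodesic costs at most $\log\deg(z)\le w_z$ at each vertex $z$.

For $a\in[0,a_0]$ and $M\in\NN$ we consider four statements.
\begin{itemize}
\item $\mathsf u(a,\eps,M)$: with probability at least $1-\eps$, $\rho\le a\bar d+\eps M^\theta$ on $[0,M\ell)^2$.
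\item $\mathsf l(a,\eps,M)$: with probability at least $1-\eps$, $\rho\ge a\bar d-\eps M^\theta$ on $[0,M\ell)^2$.
\item $\mathsf U(a,\kappa,Q)$: for all $s\in\NN$, with probability at least $1-Qe^{-s/Q}$, $\rho\le a\bar d+\kappa s$ on $B(I_0,s\ell^\theta)^2$.
\item $\mathsf L(a,\kappa,Q)$: in Case A, the same with $\rho\ge a\bar d-\kappa s$; in Case B, the inequality $\alpha_\infty\ge a-\kappa$.
\end{itemize}
All parameters chosen in this section are independent of $a$ and of $\la\le\Lambda$. The notation $o(1)$ and the phrase ``with high probability'' refer to $M\to\infty$, uniformly in $a$ and $\la$. We always take $M$ large.

We will need a local version of $\rho$. In Case A, Proposition \ref{crude}(4) provides an integer $C_1\ge2$ such that
\[
\rho^{(r)}(x,y):=-\log\bE_x[e^{-\la T_y};T_y<\tau_{C_1r}]\le\rho(x,y)+1
\]
on $\Omega_m$, whenever $x\in I_0$ and $r\ge d(x,y)\vee m\ell^\theta$. In Case B put $\rho^{(r)}=\rho$ and $C_1=2$. In both cases $\rho^{(r)}\ge\rho$, and $\rho^{(r)}(x,y)$ is determined by $B(x,C_1r)$ when $d(x,y)\le r$.

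Let $W=[-M^2\ell,M^2\ell]$. Let $\cR_0$ be the event that the translate of $\Omega_m$, with $m=\lceil M^{\theta/2}\rceil$, occurs for every block meeting $W$. It holds with high probability, and it has the following consequences.
\begin{itemize}
\item[(F1)] $\rho\le CM^{\theta/2}$ within each block meeting $W$.
\item[(F2)] $\rho^{(r)}(x,y)\le\rho(x,y)+1$ for $x\in W$ and $r\ge d(x,y)\vee2M^{\theta/2}\ell^\theta$.
\item[(F3)] In Case A, Lemma \ref{glue} applies, with $b=\ell^\delta$, to points of $W$ in all graphs that differ from $G$ in at most four edges of span at least $\ell\vee2$ with endpoints in $W$.
\end{itemize}
To see (F3), note that the modified edges are not inside blocks, so \eqref{gup} still gives $g_\la(z,z)\le M\ell^\delta$. If $S$ is the set of their endpoints, the new capacity of $\{z\}$ is at most $\Cp_\la(S\cup\{z\})+8(e^\la-1)\le M\ell^{-\delta}$. In Case B we replace (F3) by a deterministic fact, which holds because all degrees are at least $2$.
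\begin{itemize}
\item[(F3$'$)] Adding an edge without changing $d(x,y)$ increases $\rho_\infty(x,y)$ by at most $2\log(3/2)<1$.
\end{itemize}

\subsection{From one scale to all larger scales}

\begin{lemma}\label{prop}
For each $\kappa>0$ there are $\eps\in(0,1)$, $M_0$ and numbers $Q(M)$ such that, for $M\ge M_0$, the statement $\mathsf u(a,\eps,M)$ implies $\mathsf U(a,\kappa,Q(M))$, and $\mathsf l(a,\eps,M)$ implies $\mathsf L(a,\kappa,Q(M))$.
\end{lemma}

\begin{proof}
We may assume that $s$ is large in terms of $M$, and we work on $\Omega_s$. Then $\bar d\le C_2s$ on $B(I_0,s\ell^\theta)^2$, for a constant $C_2\ge1$. Let $\kappa_1=\kappa/(4C_2)$. Let $\eps_1\le\kappa/(8a_0)$ be a constant depending on $\kappa$, to be fixed below, and take $K,p$ from Lemma \ref{sparse} for $\eps_1$.

Put $r=\lceil\xi(M\ell)^\theta\rceil$, and let $L$ be the least integer with $L^\theta>K(C_1+1)r$. By Lemma \ref{long}(1), we can fix $\xi>0$ so that, with probability at least $1-p/3$, the set $B([0,L),2r)$ lies in a fixed interval $J\subset W$ of size $M\ell$. In particular $\ell\le L\le M\ell$. Set $\eps=\min\{p/3,\kappa_1\xi/2\}$. Let $\mathcal H$ be the intersection of this event, of $\cR_0$, and of the event in $\mathsf u$ or $\mathsf l$ translated to $J$. Then $\PP[\mathcal H]\ge1-p$.

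In each half of the proof we define a set $\cB$ that is determined by balls of radius $(C_1+1)r$ and misses $[0,L)$ on $\mathcal H$. Lemma \ref{sparse} at scale $L$, with $m=\lceil s(\ell/L)^\theta\rceil$, then gives
\begin{equation}\label{few}
d-d_\cB\le2\eps_1s\ell^\theta\qquad\text{on }B(I_0,s\ell^\theta)^2
\end{equation}
with probability at least $1-C\exp\{-sM^{-\theta}\}$.

\smallskip
\emph{The lower bound.} In Case A put $b=(a-\kappa_1)\ell^{-\theta}-\la$. In Case B put $b=a-\kappa_1$ and $\la=a_0r$. Let
\[
\cB=\{z:\bE_z[e^{-\la(\tau_r-r)}]>e^{-br}\}.
\]
Suppose that $\mathcal H$ holds and $z\in[0,L)$. In Case A, pick a point $z_i$ at distance $r$ from $z$ in each block that contains such a point. By (F1) and the strong Markov property,
\[
\bE_z[e^{-\la\tau_r}]\le e^{CM^{\theta/2}}\sum_ie^{-\rho(z,z_i)}\le(M+1)\exp\{CM^{\theta/2}+\eps M^\theta-ar\ell^{-\theta}\}.
\]
In Case B,
\[
\bE_z[e^{-\la(\tau_r-r)}]\le e^{-\la}+\sum_{z':\,d(z,z')=r}e^{-\rho(z,z')}\le(M+1)e^{\eps M^\theta-ar}.
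\]
In both cases $z\notin\cB$, so \eqref{few} applies. Lemma \ref{chain}, or the trivial bound $\rho_\la\ge\la d$ if $b<0$, gives
\[
\rho_\la\ge(\la+b)d-a_0(2\eps_1s+r\ell^{-\theta})\qquad\text{on }B(I_0,s\ell^\theta)^2.
\]
This proves $\mathsf L$ in Case A. In Case B, taking $d(0,y)=s\to\infty$ gives $\alpha(\la)-\la\ge a-\kappa$, which also proves $\mathsf L$.

\smallskip
\emph{The upper bound.} Let $\cB_0$ be the set of $z$ such that $\rho^{(r)}(z,z')>a\bar d(z,z')+\kappa_1r\ell^{-\theta}$ for some $z'\in B(z,r)$. Let $\cB=B(\cB_0,r)$. By (F2), $\cB$ misses $[0,L)$ on $\mathcal H$, so \eqref{few} applies.

Let $\pi$ be a geodesic from $x$ to $y$, where $x,y\in B(I_0,s\ell^\theta)$. Its blocks lie in an animal $A$ with $|A|_s\le Cs$. We traverse $\pi$ by two kinds of moves, stopping when we reach $y$. From $z\notin\cB_0$ we make a \emph{long move} of $r$ steps. From $z\in\cB_0$ we make a \emph{short move} to the vertex following the last visit of $\pi$ to the block of $z$. The sum of $\rho$ over the long moves is at most
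\[
a\bar d(x,y)+\kappa_1(C_2s+r\ell^{-\theta})\le a\bar d(x,y)+\kappa s/2.
\]

The short moves start in distinct blocks, which form a set $A'\subset A$. Let $\eps_2>0$. By Lemmas \ref{animal} and \ref{good}, there is $K'=K'(\eps_2)\ge1$ such that, with probability at least $1-Ce^{-s}$, both $\sum_{i\in A}(w_i-K')^+$ and the weight of the blocks of $A$ that are not $K'$-good are at most $\eps_2|A|_s$.

Cut $\pi$ into pieces of $\lceil\ell^\theta/K'\rceil$ vertices, the last one possibly shorter. If a short move starts in a $K'$-good block $i$, the piece containing its starting point lies in $\cB\cap N_i$. That piece therefore meets at most $K'$ blocks. By \eqref{few}, at most $2+2\eps_1K's$ pieces lie in $\cB$. Taking $\eps_1\le\eps_2K'^{-3}$, we obtain
\[
w(A')\le2\eps_2|A|_s+K'^2(2+2\eps_1K's)\le C\eps_2s.
\]

In Case B the short moves are single steps, and their total cost is at most $w(A')$. In Case A, $\rho(x,y)$ is the sum of the increments of $f=\log g_\la(\cdot,y)$ over all moves, and the increment from $z$ to $z'$ is at most $\rho(z,z')$. Let $\mathcal E_i$ be the energy of $f$ on the edges inside $S_A$ that touch $I_i$. The short move from $I_i$ has increment at most $(w_i\ell^\delta\mathcal E_i)^{1/2}$. Lemma \ref{picone} gives $\sum_i\mathcal E_i\le2\Cp_\la(S_A)\le Cs\ell^{-\delta}$. By the Cauchy--Schwarz inequality, the short moves contribute at most $C\eps_2^{1/2}s$. In both cases their contribution is at most $\kappa s/2$ once $\eps_2=\eps_2(\kappa)$ is small. This fixes $\eps_1$ and proves $\mathsf U$.
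\end{proof}

\subsection{Improving the upper constant}
We now show that an upper constant which is not also a lower constant can be decreased.

\begin{lemma}\label{improve}
For each $\eps\in(0,1)$ there is $\eta_0\in(0,1)$ with the following property. Given $\eta\in(0,\eta_0]$, $\eps'\in(0,1)$, $Q$ and $M_0$, there are $M,M'\ge M_0$ such that, if $\mathsf U(a,\eta,Q)$ holds and $\mathsf l(a,\eps,M)$ fails, then $\mathsf u(a',\eps',M')$ holds with $a'=(a-\eta)^+$.
\end{lemma}

\begin{proof}
Put $L=M\ell$ and $W'=[-M^{3/2}\ell,M^{3/2}\ell]$. Let $\cR$ be the event that $\cR_0$ holds, that $B(x,d(x,y))\subset W$ for all $x,y\in W'$, and that
\begin{equation}\label{R1}
\rho(z,z')\le(a+\eta)\bar d(z,z')+M^{\theta/2}\qquad(z\in W,\ z'\in\ZZ).
\end{equation}
It holds with high probability. This follows from Lemma \ref{long}(1), and from $\mathsf U(a,\eta,Q)$ applied to every block meeting $W$ and every $s\ge\lfloor M^{\theta/2}\rfloor$. The constants in Steps 1--4 depend only on $\beta,\Lambda,\eps$. The parameters $\eta$ and $Q$ affect only how large $M$ must be.

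For a pair $e$ of span at least $2$, let $\nu(e)=\PP[e\in G]/\PP[e\notin G]$. It is comparable to the inverse square of the span. Thus, for any sets of graphs $E_{xy}$, any interval $J$ and any $b\ge2$,
\begin{equation}\label{mecke}
\PP\left[\begin{array}{c}G-e-e'\in E_{xy}\text{ for some }x,y\in J\text{ and distinct}\\ \text{edges }e\ni x,\ e'\ni y\text{ of $G$ of span at least }b\end{array}\right]\le\frac C{b^2}\sum_{x,y\in J}\PP[G\in E_{xy}].
\end{equation}

\smallskip
\emph{Step 1: many pairs have low cost.} Call $(z_1,z_2)$ \emph{deficient} if $\rho(z_1,z_2)\le a\bar d(z_1,z_2)-\frac23\eps M^\theta$. We claim that there are $k_0,c_0>0$ such that, with probability at least $c_0$, the interval $[-k_0L,k_0L]$ contains at least $c_0L^2$ deficient pairs.

Let $\eps_1=\eps/(20a_0)$, and take $k_0,\xi,\zeta$ from Lemma \ref{long} for $\eps_1$ and $n=L$. We may assume $k_0\ge2$ and $\xi\le1$. Since $\mathsf l(a,\eps,M)$ fails, the following holds with probability at least $\eps/2$: the event of that lemma and $\cR$ occur, and some $x,y\in[0,L)$ have $\rho(x,y)<a\bar d(x,y)-\eps M^\theta$. In Case A, \eqref{R1} and the triangle inequality show that every pair with $|z_1-x|,|z_2-y|\le\xi L$ is then deficient. This proves the claim.

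In Case B we have $d(x,y)\ge20\eps_1L^\theta$. So every geodesic from $x$ to $y$ has distinct edges $e,e'$ of span at least $\zeta L$, among its first and its last $\lceil\eps_1L^\theta\rceil$ edges respectively. With high probability $[-k_0L,k_0L]$ contains at most $M$ edges of such span. Hence, for some oriented pair $(e,e')$, the geodesics using it in this way carry a fraction at least $(2M)^{-2}$ of the probability $e^{-\rho(x,y)}$. Let $z_1$ be the end of $e$ and $z_2$ the start of $e'$. Then
\[
\rho(z_1,z_2)\le\rho(x,y)+2\log(2M),\qquad d(z_1,z_2)\ge d(x,y)-2\lceil\eps_1L^\theta\rceil.
\]
No geodesic from $z_1$ to $z_2$ uses $e$ or $e'$, so $(z_1,z_2)$ is deficient in $G-e-e'$. By \eqref{mecke}, the expected number of deficient pairs in $[-k_0L,k_0L]$ is at least $cL^2$. This number is never more than $CL^2$, so the claim follows.

\smallskip
\emph{Step 2: localisation.} Let $r=\lceil k_1L^\theta\rceil$. Call $(z_1,z_2)$ \emph{cheap} if
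\[
d(z_1,z_2)\le r,\quad B(z_1,C_1r)\subset[z_1-k_2L,z_1+k_2L],\quad\rho^{(r)}(z_1,z_2)\le a\bar d(z_1,z_2)-\tfrac12\eps M^\theta.
\]
This depends only on the edges touching $[z_1-k_2L,z_1+k_2L]$. By Lemmas \ref{known}(2) and \ref{long}(1) and by (F2), we can fix $k_1$ and then $k_2$ so that, with probability at least $c_0/2$, the interval $[-k_0L,k_0L]$ contains at least $c_0L^2$ cheap pairs.

\smallskip
\emph{Step 3: geodesics pass near cheap pairs.} Let $L_1=2k_3L$ with an integer $k_3\ge k_2$, and let $h=\lceil K_1L_1^\theta\rceil$. Call $z$ \emph{useful} if:
\begin{itemize}
\item[(a)] $[z-2L_1,z+2L_1]\subset B(z,h)$;
\item[(b)] $[z,z+L_1)$ contains at least $c_0L^2$ cheap pairs;
\item[(c)] $B(z,10h)\subset[z-k_4L,z+k_4L]$;
\item[(d)] every geodesic of length $h$ starting in $B(z,10h)$ has an edge of span at least $\zeta_1L$.
\end{itemize}
Being useful is determined by $B(z,11h)$. Take $K,p$ from Lemma \ref{sparse} for the value $1/10$, and let $L_2$ be the least integer with $L_2^\theta>11Kh$. Then $L_2\le CK_1^{1/\theta}L_1$.

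We choose the constants so that each condition fails somewhere in $[0,L_2)$ with probability at most $p/4$. For (a), this probability is at most $CK_1^{1/\theta}e^{-K_1}$ by Lemma \ref{known}(2), whatever $k_3$ is. This fixes $K_1$. For (b), apply Finner's inequality to the event of Step 2 in disjoint windows inside each interval $[jL_1/2,(j+1)L_1/2)$. The probability is at most $CK_1^{1/\theta}(1-c_0/2)^{ck_3}$, which fixes $k_3$. Finally, Lemma \ref{long} provides $k_4$ and $\zeta_1$.

Apply Lemma \ref{sparse} at scale $L_2$ to the vertices that are not useful, and sum over $m$. For fixed $x$ and $t\ge1$, the following event $\mathcal G_t$ then has probability at least $1-Ce^{-ct}$: on every geodesic $(\pi_0,\dots,\pi_n)$ from $x$ with $n\ge(t-1)L^\theta/2$, the vertex $\pi_j$ is useful for at least $n/2$ indices $j\in[10h,n-10h]$.

\smallskip
\emph{Step 4: rerouting a geodesic.} Fix distinct $x,y\in W'$, and put
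\[
D=L^{-\theta}d(x,y),\qquad Z=Z(x,y)=M^{-\theta}\big(\rho(x,y)-a'\bar d(x,y)\big).
\]
We show that, for a suitable $\eta_0$ and all $t\ge0$,
\begin{equation}\label{Ztail}
\PP[Z\ge t]\le Ce^{-ct}+o(1).
\end{equation}

Suppose that $G\in\cR$. Take a geodesic $\pi$ from $x$ to $y$, of length $n$, and a useful vertex $\pi_j$ with $10h\le j\le n-10h$. By (d), we can take edges $f_1=\langle u,u'\rangle$ of $\pi[j-10h,j-9h]$ and $f_2=\langle v',v\rangle$ of $\pi[j+9h,j+10h]$ with spans at least $\zeta_1L$. Here $u,u',v',v$ occur in this order along $\pi$. Take a cheap pair $(z_1,z_2)$ in $[\pi_j,\pi_j+L_1)$. Let $\mathcal S(G)$ be the set of all sextuples $(u,u',z_1,z_2,v',v)$ that arise in this way, and let $\mathcal S(G)=\emptyset$ for $G\notin\cR$. For each sextuple define
\[
e_1=\langle u,z_1\rangle,\qquad e_2=\langle z_2,v\rangle,\qquad G^+=G-f_1-f_2+e_1+e_2.
\]
By (a) and (c), the pairs $e_1,e_2$ are not edges of $G$, and their spans lie in $(L_1,CL]$. Also, $f_1$ and $f_2$ do not touch $B(z_1,C_1r)\subset B(\pi_j,h)$.

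In $G^+$, the route $x\to u\to z_1\to z_2\to v\to y$ has length at most $n-16h$. A path that uses neither new edge has length at least $n$. A path whose first new edge starts at $s_1$ and whose last new edge ends at $s_2$ has length at least $d(x,s_1)+d(s_2,y)$. This is at least $n-11h$ unless $(s_1,s_2)=(u,v)$. We conclude the following.
\begin{itemize}
\item[(S1)] Every geodesic of $G^+$ from $x$ to $y$ consists of a $G$-geodesic from $x$ to $u$, the edge $e_1$, a $G$-geodesic from $z_1$ to $z_2$, the edge $e_2$, and a $G$-geodesic from $v$ to $y$. Since $2k_2L\le L_1$, the edges $e_1,e_2$ are consecutive among its edges of span greater than $L_1$.
\end{itemize}
We also have two bounds on the costs in $G^+$, with a constant $K_2$.
\begin{itemize}
\item[(S2)] $\rho^+(z_1,z_2)\le a\bar d^+(z_1,z_2)-\eps M^\theta/3$.
\item[(S3)] $D(G^+)\le D(G)$ and $Z(G^+)\ge Z(G)-K_2$.
\end{itemize}

For (S2), deleting $f_1,f_2$ does not change $\rho^{(r)}(z_1,z_2)$, and $d^+(z_1,z_2)=d(z_1,z_2)$ by (S1). Adding $e_1,e_2$ costs at most $C\log M$, by (F3) or (F3$'$).

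For (S3) it suffices to show that $\rho^+(x,y)\ge\rho(x,y)-CM^\theta$. By \eqref{R1}, $\rho\le CM^\theta$ on $\{u,z_1,z_2,v\}^2$. In Case A, first add $e_1,e_2$ and then delete $f_1,f_2$, applying Lemma \ref{glue} each time. In Case B, the degrees along $G$-geodesics from $x$ to $u$ and from $v$ to $y$ are unchanged. So (S1) gives
\[
\rho^+(x,y)\ge\rho(x,u)+\rho(v,y)\ge\rho(x,y)-\rho(u,v).
\]

For a graph $H$, let $\cN(H)$ be the number of quadruples $(u,z_1,z_2,v)$ such that $H=G^+$ for some $G$ and some sextuple in $\mathcal S(G)$ extending the quadruple. By (S1), these quadruples mark disjoint segments, from $z_1$ to $z_2$, on any geodesic of $H$ from $x$ to $y$. By (S2), each segment has length at least $\eps L^\theta/(3a_0)$. Hence $\cN\le CD$ always. On $\cR$, using (S2) on the segments and \eqref{R1} on the gaps gives
\begin{equation}\label{ZN}
Z\le2\eta D-\eps\cN/4+1.
\end{equation}

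We now count the modifications in both directions. Passing from $G$ to $G^+$ multiplies probabilities by $\nu(e_1)\nu(e_2)/(\nu(f_1)\nu(f_2))$. For a fixed quadruple, the sum of $\nu(f_1)\nu(f_2)$ over $u',v'$ is at most $CL^{-2}$. So for every $F\ge0$,
\begin{equation}\label{switch}
\EE\Big[\sum_{\mathcal S(G)}\nu(e_1)\nu(e_2)F(G^+)\Big]\le CL^{-2}\,\EE[\cN F].
\end{equation}
Take $F=D^{-1}\mathbf 1\{Z\ge t-K_2\}$, where $t\ge K_2+1$. On $\cR\cap\mathcal G_t\cap\{Z\ge t\}$, inequality \eqref{ZN} gives $D\ge(t-1)/2$, so there are at least $n/2$ useful indices $j$. A given $z_1$ arises from at most $2h+1$ of them. Therefore $\#\mathcal S(G)\ge cDL^2$. Moreover $\nu(e_1)\nu(e_2)\ge cL^{-4}$, and $F(G^+)\ge1/D(G)$ by (S3). On the other side of \eqref{switch}, inequality \eqref{ZN} gives $\cN/D\le8\eta/\eps$ on $\cR\cap\{Z\ge1\}$. Altogether, for a constant $c_1>0$,
\[
c_1\PP[\cR\cap\mathcal G_t\cap\{Z\ge t\}]\le\frac{8\eta}\eps\,\PP[Z\ge t-K_2]+C\,\PP[\cR^c].
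\]
Let $\eta_0=\min\{c_1,1\}\eps/16$. Then $\PP[Z\ge t]\le\frac12\PP[Z\ge t-K_2]+Ce^{-ct}+o(1)$, and iteration proves \eqref{Ztail}.

\smallskip
\emph{Step 5: all pairs simultaneously.} Let $M'=kM$, $N=kL$ and $\eps_2=\eps'/(10a_0)$. Apply Lemma \ref{long} with $\eps_2$ and $n=N$. Its constants, which we call $k_5$ and $\zeta_2$, do not depend on $k$. Apply \eqref{mecke} with $J=[-k_5N,k_5N]$, $b=\zeta_2N$ and $E_{xy}=\{Z(x,y)\ge\eps_2k^\theta\}$. By \eqref{Ztail}, the probability in \eqref{mecke} is at most $\eps'/3$ if we take first $k$ and then $M$ large. So with probability at least $1-\eps'$, that event fails while $\cR$ and the event of Lemma \ref{long} hold.

In this situation let $x_0,y_0\in[0,N)$. If $d(x_0,y_0)\le3\eps_2N^\theta$, then \eqref{R1} gives $\rho(x_0,y_0)\le\eps'M'^\theta$. Otherwise a geodesic from $x_0$ to $y_0$ has distinct edges $e,e'$ of span at least $\zeta_2N$ among its first and last $\lceil\eps_2N^\theta\rceil$ edges. Let $x$ be the end of $e$ and $y$ the start of $e'$. Deleting $e,e'$ does not change $d(x,y)$. So (F3) or (F3$'$) gives
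\[
\rho(x,y)\le a'\bar d(x,y)+\eps_2M'^\theta+C\log M.
\]
Using \eqref{R1} on the two end pieces, we obtain $\rho(x_0,y_0)\le a'\bar d(x_0,y_0)+\eps'M'^\theta$, as required.
\end{proof}

We can now combine the two lemmas.

\begin{proof}[Proof of Proposition \ref{lyap}]
Given $\kappa$, take $\eps$ from Lemma \ref{prop}, and put $\eta=\kappa\wedge\eta_0(\eps)$. Take $\eps'$ from Lemma \ref{prop} with $\eta$ in place of $\kappa$. By \eqref{a0}, $\mathsf u(a_0,\eps',M)$ holds for large $M$. Hence $\mathsf U(a_0,\eta,Q_0)$ holds for some $Q_0$.

Suppose that $\mathsf U(a,\eta,Q_j)$ holds. Take $M,M'$ from Lemma \ref{improve}, large enough for Lemma \ref{prop}. If $\mathsf l(a,\eps,M)$ holds, we obtain $\mathsf L(a,\kappa,Q(M))$ and stop. Otherwise we obtain $\mathsf U((a-\eta)^+,\eta,Q_{j+1})$ and repeat. Since $\mathsf l(0,\eps,M)$ always holds, we stop after at most $a_0/\eta+2$ rounds. So there is $a_\kappa\in[0,a_0]$ satisfying both $\mathsf U(a_\kappa,\kappa,Q)$ and $\mathsf L(a_\kappa,\kappa,Q)$, with $Q$ independent of $\la$.

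In Case A, taking $d(0,y)=\lfloor s\ell^\theta\rfloor$ and $s\to\infty$ shows that $|a_\kappa-a_{\kappa'}|\le\kappa+\kappa'$. Thus $a_\kappa$ has a limit $a_*$ as $\kappa\to0$. With $\alpha(\la)=a_*\ell^{-\theta}$, we get \eqref{ly1} with $3\kappa$ in place of $\kappa$. By the Borel--Cantelli lemma, $\alpha(\la)$ is the almost sure limit of $\rho_\la(0,y)/d(0,y)$ as $|y|\to\infty$. In particular it does not depend on $\Lambda$. Proposition \ref{crude}(4) gives $\alpha(\la)\asymp\la^\chi$ on $(0,1]$. The properties of $\alpha(\la)-\la$ follow from those of $\rho_\la-\la d\le\rho_\infty$ and from \eqref{a0}.

In Case B we have $a_\kappa\le\alpha_\infty+\kappa$, so $\mathsf U(a_\kappa,\kappa,Q)$ gives \eqref{ly2} with $3\kappa$ in place of $\kappa$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s5}

\subsection{The quenched estimate}
Define $\Psi(v)=\sup_{\la>0}(v\alpha(\la)-\la)$ for $v\in[0,1]$. This function is finite, convex and lower semicontinuous, hence continuous, and $\Psi(1)=\alpha_\infty$. By Proposition \ref{lyap},
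\begin{equation}\label{aup}
\alpha(\la)\le\la+C\la^\chi\qquad\text{for all }\la>0.
\end{equation}
Together with $\alpha(\la)\ge c\la^\chi$ on $(0,1]$, this gives $\Psi(v)\asymp v^{1/(1-\chi)}$.

\begin{proposition}\label{quant}
For each $\eps>0$ there is $Q$ such that, for all integers $1\le s\le N$, the following holds with probability at least $1-Qe^{-s/Q}$. For all $n\in[N/2,N]$ and all $y$ with $D:=d(0,y)\le\min\{n,s^{1-\chi}N^\chi\}$,
\[
\Big|\log\big(n^{\frac1{1+\delta}}\,\widetilde p_n(0,y)\big)+n\Psi(D/n)\Big|\le\eps s.
\]
\end{proposition}

\begin{proof}
Put $\la_*=s/N\le1$. Then $D\le s\la_*^{-\chi}$, $\la_*n\in[s/2,s]$ and $n\Psi(D/n)\le Cs$. Moreover,
\begin{equation}\label{fast}
D>n/2\quad\text{implies}\quad\la_*\ge c\ \text{ and }\ n\le Cs.
\end{equation}
We will choose constants $\eps_1,\Lambda,\eta,k,\kappa$ in this order, depending on $\eps$, with $\eps_1<1/2$ and $\Lambda,1/\eta,k\in\NN$. We may then assume that $s$ is large. Let $\la_j=j\eta\la_*$ for $1\le j\le j_*:=\Lambda/\eta$.

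With the required probability, the following hold for all $j$ and all $z,z'\in B(0,s\la_*^{-\chi})$:
\begin{equation}\label{ev}
|\rho_{\la_j}(z,z')-\alpha(\la_j)d(z,z')|\le\kappa s,\quad\la_jg_{\la_j}(z,z)\le s^3N^{-\frac1{1+\delta}},\quad p_{2N}(0,0)\ge s^{-C}N^{-\frac1{1+\delta}}.
\end{equation}
The first bound is \eqref{ly1}, applied with $\Lambda s$ and $\kappa/\Lambda$. The second follows from Proposition \ref{crude}(1),(2) with $m=s$. For the third, use \eqref{diag} with $A=s^{3(1+\delta)/\delta}$. Proposition \ref{crude}(2), with $m=s$, gives $g_{1/(AN)}(0,0)\ge cs^2N^{\delta/(1+\delta)}$ and $g_{1/N}(0,0)\le CsN^{\delta/(1+\delta)}$. By \eqref{ly2} and \eqref{fast}, we may also assume that $\rho_\infty(y,0)\le\alpha_\infty D+\kappa s$ whenever $D>n/2$.

\smallskip
\emph{Upper bound.} We claim that, for large $\Lambda$ and small $\eta$,
\begin{equation}\label{grid}
\max_j\,(\alpha(\la_j)D-\la_jn)^+\ge n\Psi(D/n)-\eps s/4.
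\end{equation}
For $\la\le\la_{j_*}$, rounding $\la$ up to the grid lowers $\alpha(\la)D-\la n$ by at most $\eta s$. Now let $\la>\la_{j_*}$. If $D\le n/2$, then \eqref{aup} gives
\[
\alpha(\la)D-\la n\le s\big(C(\la/\la_*)^\chi-\la/(4\la_*)\big)\le0.
\]
If $D>n/2$, the value at $\la$ exceeds the value at $\la_{j_*}$ by at most $(\alpha_\infty-\alpha(\la_{j_*})+\la_{j_*})D$. By \eqref{fast}, this is at most $\eps s/4$ for large $\Lambda$. This proves \eqref{grid}.

Apply Lemma \ref{kernel} at times $n$ and $n+1$, with the maximising $\la_j$ and with $\kappa$ in place of $\eps$. Note that $\la_jn\ge1$ for large $s$. Together with \eqref{ev} and \eqref{grid}, this gives the upper bound when $\kappa$ is small.

\smallskip
\emph{Lower bound.} By \eqref{hit} and \eqref{ev}, it suffices to prove
\begin{equation}\label{goal}
-\log\bP_y[T_0\le n]\le n\Psi(D/n)+\eps s/2.
\end{equation}
If $D\ge(1-\eps_1)n$, the left side is at most $\rho_\infty(y,0)\le n\Psi(1)+\kappa s$. For small $\eps_1$, \eqref{goal} then follows from \eqref{fast} and the continuity of $\Psi$.

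Suppose that $D<(1-\eps_1)n$. Cut a geodesic from $y$ to $0$ into $k$ pieces of lengths $D_i\le D/k+1$. Let $T^{i}$ be the time that the walk takes to hit the end of piece $i$ from its start, and let $f_i(u)=-\log\bP[T^{i}\le u]$. For $2\le j\le j_*$,
\[
\bE[e^{-\la_jT^{i}}]=\int_0^\infty\la_je^{-\la_ju-f_i(u)}\,{\rm d}u\le j\max_ue^{-\la_{j-1}u-f_i(u)}.
\]
So there are $u_{ij}\ge0$ with
\begin{equation}\label{uij}
f_i(u_{ij})+\la_{j-1}u_{ij}\le\alpha(\la_j)D_i+2\kappa s.
\end{equation}
By the strong Markov property, the left side of \eqref{goal} is at most $\sum_if_i(u_i)$ whenever $\sum_iu_i\le n$.

Let $U_j=\sum_iu_{ij}$. By \eqref{aup} and \eqref{uij},
\[
\la_{j_*-1}U_{j_*}\le(1-\eps_1)\la_{j_*}n+C\Lambda^\chi s+2k\kappa s.
\]
Since $\eps_1\la_{j_*}n\ge\eps_1\Lambda s/2$, we get $U_{j_*}\le n$, provided $\Lambda$ is large and $\eta+2k\kappa\le1$. If $U_2\le n$, then $\sum_if_i(u_{i2})\le(C\eta^\chi+2k\kappa)s$, which proves \eqref{goal}.

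Otherwise $U_j>n\ge U_{j+1}$ for some $j$. Replace $u_{ij}$ by $u_{i,j+1}$ for one index $i$ at a time, until the sum is first at most $n$. The resulting $u_i$ satisfy $n-\max_iu_{ij}\le\sum_iu_i\le n$. By \eqref{uij},
\begin{align*}
\sum_if_i(u_i)&\le\alpha(\la_{j+1})D-\la_{j-1}n+\la_{j-1}\max_iu_{ij}+2k\kappa s\\
&\le n\Psi(D/n)+2\eta s+C\Lambda(s/k+1)+2(k+1)\kappa s.
\end{align*}
This proves \eqref{goal} when $\eta$ is small, $k$ is large and $\kappa$ is small.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
By translation invariance we may take $x=0$. Apply Proposition \ref{quant} to all powers of two $N$ and $s$ with $2Q\log\log N\le s\le N$. The failure probabilities are summable. So almost surely the conclusion holds for all such pairs with $N$ large.

Given $n$ and $y$, take $N$ with $n\in[N/2,N]$, and the least such $s$ with $D\le s^{1-\chi}N^\chi$. Either $s\le4Q\log\log N$, or $s\le2n(D/n)^{1/(1-\chi)}\le Cn\Psi(D/n)$. The error $\eps s$ is therefore at most $C\eps\,n\Psi(D/n)+4\eps Q\log\log N$. Here $C$ depends only on $\beta$, so replacing $\eps$ by $\eps/C$ finishes the proof.
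\end{proof}

\subsection{The annealed estimate}

\begin{proof}[Proof of Theorem \ref{main}(2)]
By the symmetries of the model, it suffices to treat $p_n(0,x)$ with $x\ge0$. Constants may now depend on $q$.

\smallskip
\emph{Upper bound.} Let $\la=1/n$ and $\ell=\ell_\la$, and let $x\in I_j$. Write $d_\ell(z,z')$ for the $G_\ell$-distance between the blocks of $z$ and $z'$. Let $\tau^\ell_k$ be the first time $t$ with $d_\ell(X_0,X_t)\ge k$. For $z\in I_i$ put
\[
Y_z(k)=\big(1+\ell^{-\delta}\diam_R(I_i)\big)^q\,\bE_z[e^{-\la\tau_k^\ell}]^{q/4}.
\]
This is nonincreasing in $k$. Proposition \ref{crude}(3) with $m=k$, and Lemma \ref{known}(1), give $\|Y_z(k)\|_{L^4(\PP)}\le Ce^{-ck}$. Apply Lemma \ref{kernel} with $\eps=1/2$ to both $(0,x)$ and $(x,0)$, and use \eqref{gup}. With $k=d_\ell(0,x)$ we obtain
\[
(\ell\,p_n(0,x))^q\le CY_0(k)Y_x(k).
\]
The event $\{k\ge j\}$ thus contributes at most $Ce^{-cj}$ to $\EE[(\ell p_n(0,x))^q]$.

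If $k<j$, a $G_\ell$-geodesic from $0$ to $j$ has a step of span at least $j/k>1$. This step is realised by an edge $e=\langle u,v\rangle$ of $G$ of span at least $2\vee(j\ell/(2k))$. Here $k=k_1+k_2+1$, where $k_1=d_\ell(0,u)$ and $k_2=d_\ell(x,v)$. Deleting $e$ changes none of $k_1$, $k_2$, $Y_0(k_1)$ and $Y_x(k_2)$. The odds $\PP[e\in G]/\PP[e\notin G]$ are at most $C(1+k_1)^2(1+k_2)^2(j\ell)^{-2}$. Summing over $u$ and $v$, we see that $\{k<j\}$ contributes at most $C(j\ell)^{-2}\EE[\Sigma_0\Sigma_x]$, where
\[
\Sigma_z=\sum_{u\in\ZZ}(1+d_\ell(z,u))^2\,Y_z(d_\ell(z,u)).
\]
Lemma \ref{known}(4), applied to $G_\ell$, gives $\|\Sigma_z\|_{L^2(\PP)}\le C\ell\sum_k(1+k)^{2+1/\theta}e^{-ck}\le C\ell$. Hence $\EE[(\ell p_n(0,x))^q]\le C(1+j)^{-2}$, as required.

\smallskip
\emph{Lower bound.} First let $n$ be large. Put $m=n-3$, $\ell=\ell_{1/m}$ and $b=\lceil\xi\ell\rceil$, where $\xi\in(0,1/2)$. Let $U=(-b,0]$ and $V=[x+b,x+2b)$. Let $G'$ be $G$ with $\langle0,2\rangle$ and all edges between $U$ and $V$ removed.

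By Lemma \ref{known}(1) and Proposition \ref{crude}(2), there is $K=K(\beta)$ such that, for any fixed $\xi$ and $A\ge1$, the graph $G'$ has the following properties with probability at least $1/2$:
\begin{gather*}
\deg(0),\deg(1),\deg(2)\le K,\qquad\diam_R((-\ell,0])\le K\ell^\delta,\\
\diam_R(U)+\diam_R([x+1,x+2b))\le Kb^\delta,\qquad\Cp_{1/(Am)}((-b,2]\cup V)\le K(Am)^{-\frac\delta{1+\delta}}.
\end{gather*}
Independently of $G'$, with probability at least $cb^2(x+3b)^{-2}$, the graph $G$ contains $\langle0,2\rangle$ and exactly one edge between $U$ and $V$.

On the intersection of these events, \eqref{gup} and the capacity bound show that, in $G$,
\[
g_{1/m}(0,0)\le Cm^{\frac\delta{1+\delta}},\qquad g_{1/(Am)}(0,0)\ge(K+8)^{-1}(Am)^{\frac\delta{1+\delta}}.
\]
Fix $A$ so large that \eqref{diag} gives $p_{2m}(0,0)\ge c/\ell$. Then $g_{1/m}(0,0)\ge c\ell^\delta$, with $c$ independent of $\xi$. Since $R(0,x)\le Kb^\delta+2$, we can fix $\xi$ so that \eqref{near} gives $\bE_x[e^{-T_0/m}]\ge1/2$ for large $n$. Thus $\bP_x[T_0\le m]\ge\frac12-e^{-1}$, and \eqref{hit} gives $\widetilde p_m(0,x)\ge c/\ell$. The triangle $\{0,1,2\}$ lets the walk return to $0$ in two steps, and also in three steps, with probability bounded below. Hence $p_n(0,x)\ge c/\ell$ on an event of probability at least $c(1+x/\ell)^{-2}$.

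Finitely many values of $n\ge2$ remain. Choose $z\in\{1,2\}\setminus\{x\}$. With probability at least $c(1+x)^{-2}$, the edges $\langle0,2\rangle$ and $\langle z,x\rangle$ are present and $0,1,2,x$ have bounded degrees. The walk can then move inside the triangle so as to be at $z$ at time $n-1$, and step to $x$. So $p_n(0,x)\ge c$ on this event, which completes the proof.
\end{proof}

\end{document}
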